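\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\conv}{conv}
\numberwithin{equation}{section}

\begin{document}

\title{\bfseries Lattice points in Gaussian polytopes:\\ limit theorems in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of points of a fixed set in $\RR^d$, $d\ge2$, that lie in the convex hull of $n$ standard Gaussian points is studied. For every uniformly discrete set, this number is shown to be asymptotically normal if and only if its variance diverges. For lattices, the variance is identified with a weighted count of lattice points near a sphere. For $\ZZ^d$ this settles the dimensions left open by Mart\'in Go\~ni and Prochno: the central limit theorem holds for $d=3$ and fails for $d=2$. For $\ZZ^d$ with $d\ge3$ we also obtain the optimal Berry--Esseen rate and a local limit theorem. For $d\ge5$ the rescaled variance converges precisely when the lattice is irrational. The proofs combine positive association with bounds on cumulants.
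\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{General introduction}

The convex hull $K_n$ of $n$ independent standard Gaussian points $X_1,\dots,X_n$ in $\RR^d$ is a basic model of a random polytope. Its expected face numbers were found by R\'enyi and Sulanke \cite{RS} in the plane, and in general by combining the work of Affentranger and Schneider \cite{AS} with that of Baryshnikov and Vitale \cite{BaV}. For the volume and the face numbers, Hug and Reitzner \cite{HR} bounded the variances, and B\'ar\'any and Vu \cite{BV} proved central limit theorems. Calka and Yukich \cite{CY} found the scaling limit of the boundary together with variance asymptotics, and Grote and Th\"ale \cite{GT} obtained cumulant bounds and moderate deviations.

The number of lattice points in a convex body is the discrete counterpart of its volume. For large bodies the two agree to first order, but their fluctuations need not be related. The boundary of $K_n$ follows a sphere of radius about $\sqrt{2\log n}$ and oscillates around it on the scale $1/\sqrt{\log n}$, far below the lattice spacing. Only the lattice points in a very thin shell are therefore in doubt. How many there are is a question about the values of a quadratic form, and for $\ZZ^d$ about sums of $d$ squares.

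The fluctuations of $\#(K_n\cap\ZZ^d)$ were recently investigated by Mart\'in Go\~ni and Prochno \cite{MP}. For $d\ge4$ they proved a central limit theorem with Kolmogorov error $O((\log n)^{-(d-2)/4}(\log\log n)^d)$. They showed that the variance has order $(\log n)^{(d-2)/2}$ for $d\ge5$, and that for $d=4$ it lies between multiples of $\log n$ and of $\log n\,(\log\log n)^{5/2}$. Their argument relies on Jacobi's four-square formula and does not reach $d=2$ or $d=3$. It also leaves open the asymptotics of the variance and the true rate of convergence.

\medskip

This paper answers these questions. We first treat the probabilistic part of the problem without any arithmetic, for arbitrary uniformly discrete sets, and then specialize to lattices. We obtain
\begin{itemize}
\item[--] Cram\'er-type estimates and a necessary and sufficient condition for asymptotic normality (Theorem \ref{thm:normal} and Corollary \ref{cor:iff}),
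\item[--] a formula for the variance and its growth in every dimension (Theorems \ref{thm:var} and \ref{thm:growth}),
\item[--] the optimal Berry--Esseen rate and a local limit theorem (Theorem \ref{thm:local}).
\end{itemize}

The results are stated in Section \ref{sec:results}. Section \ref{sec:prelim} introduces a scaling transformation and collects the estimates we need. In Section \ref{sec:main} the theorems are deduced from these estimates and from a cumulant bound. The estimates are proved in Section \ref{sec:cov} and the cumulant bound in Section \ref{sec:cum}.

\subsection{Statement of the main results}\label{sec:results}

Fix $d\ge2$ and $\delta>0$. Let $\Lambda\subset\RR^d$ be \emph{$\delta$-separated}, meaning that distinct points of $\Lambda$ have distance at least $\delta$. Put
\[
G_n:=\#(K_n\cap\Lambda),\qquad \sigma_n^2:=\var G_n,\qquad
D_n:=\sup_{x\in\RR}\big|\PP(G_n-\EE G_n\le x\sigma_n)-\Phi(x)\big|,
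\]
where $\Phi$ is the standard normal distribution function. The choice $\Lambda=\Sigma^{-1/2}(\ZZ^d-\mu)$ counts the integer points in the convex hull of a Gaussian sample with mean $\mu$ and covariance matrix $\Sigma$.

\begin{thm}[Normal approximation for separated sets]\label{thm:normal}
There are constants $c,C\in(0,\infty)$, depending only on $d$ and $\delta$, such that the following holds whenever $\sigma_n\ge C$.
\begin{description}
\item[(i)] $D_n\le C\sigma_n^{-1/(2d+3)}$.
\item[(ii)] For $0\le x\le c\,\sigma_n^{1/(2d+3)}$ and either sign,
\[
\bigg|\log\frac{\PP\big(\pm(G_n-\EE G_n)\ge x\sigma_n\big)}{1-\Phi(x)}\bigg|\le C(1+x^3)\,\sigma_n^{-1/(2d+3)}.
\]
\end{description}
\end{thm}

\begin{cor}[Criterion for asymptotic normality]\label{cor:iff}
Along any sequence $n\to\infty$ with $\sigma_n>0$, the variables $(G_n-\EE G_n)/\sigma_n$ converge in distribution to the standard normal law if and only if $\sigma_n\to\infty$.
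\end{cor}

We turn to the case that $\Lambda$ is a lattice of full rank. Let $R=R_n>0$ be the solution of
\[
Re^{R^2/2}=(2\pi)^{-d/2}n,
\]
so that $R_n^2\sim2\log n$ and $R_{n+1}^2-R_n^2\sim2/n$. For $h\in\RR$ let $\eta_h$ be a Poisson process on $\RR^{d-1}\times\RR$ with intensity $e^{h+s-|v|^2/2}\,\dint v\,\dint s$. Define
\[
p(h):=\PP(0\in\conv\eta_h),\qquad q(h):=p(h)(1-p(h)),\qquad
V(T):=\sum_{z\in\Lambda}q\Big(\frac{T-|z|^2}{2}\Big).
\]
We shall see that $q$ is continuous, strictly positive and $O(e^{-|h|})$. Finally, put
\[
\alpha:=\frac{(d-1)(d-2)}{d}.
\]

\begin{thm}[Variance formula]\label{thm:var}
For every lattice $\Lambda\subset\RR^d$ one has $\sigma_n^2=V(R_n^2)+O(R_n^{\alpha})$.
\end{thm}

For $\Lambda=\ZZ^d$ the main term is $\sum_{k\ge0}r_d(k)\,q((R_n^2-k)/2)$, where $r_d(k)$ counts the representations of $k$ as a sum of $d$ squares. Call a lattice \emph{rational} if $\{|z|^2:z\in\Lambda\}\subseteq a\ZZ$ for some $a>0$, and \emph{irrational} otherwise. Let $\kappa_d$ be the volume of the unit ball.

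\begin{thm}[Growth of the variance]\label{thm:growth}
In cases {\rm(i)--(iii)} below, $\sigma_n^2\sim V(R_n^2)$.
\begin{description}
\item[(i)] Let $d\ge5$ and let $\Lambda$ be any lattice. Then $\sigma_n^2\asymp(\log n)^{(d-2)/2}$. The ratio $\sigma_n^2/(2\log n)^{(d-2)/2}$ converges if and only if $\Lambda$ is irrational, and then its limit is
\[
\frac{d\kappa_d}{\det\Lambda}\int_\RR q(h)\,\dint h .
\]
\item[(ii)] For $\Lambda=\ZZ^4$ and large $n$ one has $c\log n\le\sigma_n^2\le C\log n\,\log\log\log n$. Each of the two orders is attained along a subsequence.
\item[(iii)] For $\Lambda=\ZZ^3$ one has $\sigma_n^2=(\log n)^{1/2+o(1)}$. In particular, $G_n$ is asymptotically normal.
\item[(iv)] For $\Lambda=\ZZ^2$ there is a set of integers $n$ of logarithmic density one along which
\[
\PP\big(G_n=\#\{z\in\ZZ^2:|z|\le R_n\}\big)\longrightarrow1 .
\]
Thus no normalization of $G_n$ has a Gaussian limit. Nevertheless $\limsup\sigma_n=\infty$, and $G_n$ is asymptotically normal along exactly those subsequences on which $V(R_n^2)\to\infty$.
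\end{description}
\end{thm}

For lattices, Theorem \ref{thm:normal} (i) can be improved to the best possible rate.

\begin{thm}[Optimal rate and local limit theorem]\label{thm:local}
Let $\Lambda$ be a lattice and $\varepsilon\in(0,1]$. There is a constant $C=C(\Lambda,\varepsilon)$ such that, whenever $\sigma_n\ge C$ and $\sigma_n^{2-\varepsilon}\ge R_n^\alpha$,
\[
\frac1{C\sigma_n}\le D_n\le\frac C{\sigma_n}
\qquad\text{and}\qquad
\sup_{k\in\ZZ}\Big|\sigma_n\PP(G_n=k)-\Phi'\Big(\frac{k-\EE G_n}{\sigma_n}\Big)\Big|\le\frac C{\sigma_n}.
\]
\end{thm}

\begin{remark}
\begin{itemize}
\item[(i)] By Theorem \ref{thm:growth}, the hypothesis of Theorem \ref{thm:local} holds for small $\varepsilon$ and all large $n$ if $\Lambda=\ZZ^d$ with $d\ge3$, or if $\Lambda$ is any lattice and $d\ge5$. For $d=2$ it reduces to $\sigma_n\ge C$. In particular, the factor $(\log\log n)^d$ in the bound of \cite{MP} can be removed.
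\item[(ii)] For a general lattice in dimension $3$ or $4$ we do not decide whether $\sigma_n\to\infty$. This depends on the gaps between the values of its quadratic form. We also do not claim that the exponent $1/(2d+3)$ in Theorem \ref{thm:normal} is optimal.
\end{itemize}
\end{remark}

Several ingredients of our proofs appear in \cite{MP}: positive association as a source of lower variance bounds, the exponential decay of the individual variances away from the critical sphere, and the counting of close pairs of lattice points. The order in Theorem \ref{thm:growth} (i) for $\ZZ^d$ is due to \cite{MP}, as are the lower bound in (ii) and the subsequence attaining the larger order. Our cumulant bound splits a configuration at its largest gap and counts trees, a technique from \cite{BY,ERS,GT}.

The main new step is Proposition \ref{prop:cov}. It bounds the covariance of two inclusion indicators \emph{relative to their own variances}. An absolute bound would not suffice for Theorem \ref{thm:normal}, because the variance may diverge arbitrarily slowly and may be carried by very many points that are each almost certainly inside or almost certainly outside $K_n$.

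\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is large. Positive constants $c,C$ and the constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ may change from line to line. They depend only on $d$ and $\delta$, and in statements about lattices also on $\Lambda$ and on the parameter $\varepsilon$ of Theorem \ref{thm:local}. We write $B(z,r)$ for a closed Euclidean ball.

\subsection{The scaling transformation}

Let $N$ be a Poisson variable with mean $n$, independent of the sequence $X_1,X_2,\dots$. Then $\cP:=\{X_1,\dots,X_N\}$ is a Poisson process. We denote its intensity measure by $\nu$ and put $\Pi:=\conv\cP$. The \emph{height} of $z\in\RR^d$ is
\[
h(z):=\tfrac12(R^2-|z|^2).
\]
By the choice of $R$, the measure $\nu$ has density $Re^{h(z)}$. The usual Gaussian tail bound shows that a half-space $H$ at distance $a\ge R/2$ from the origin satisfies
\begin{equation}\label{eq:halfspace}
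\nu(H)\lesssim e^{(R^2-a^2)/2}.
\end{equation}

For $z\ne0$ we use the coordinates $(v,s)\in z^\perp\times\RR$ given by
\[
x=z+v-\frac sR\,\frac z{|z|}.
\]
This is an affine variant of the transformation in \cite{CY}. In these coordinates $z$ is the origin and $\cP$ has intensity
\begin{equation}\label{eq:intensity}
\exp\big(h+\beta s-\theta s^2-|v|^2/2\big),\qquad h=h(z),\quad\beta=\frac{|z|}R,\quad\theta=\frac1{2R^2}.
\end{equation}
Note that $|\beta-1|\le2|h|/R^2$. The process $\eta_h$ corresponds to $\beta=1$ and $\theta=0$.

\subsection{The critical shell and the inclusion indicators}

Define
\[
\cS:=\{z\in\RR^d:-\sqrt R\le h(z)\le\tfrac12\log R\},\qquad\Lambda_0:=\Lambda\cap\cS .
\]
Then $\#\Lambda_0\lesssim R^{d-1}$. Call $z$ \emph{inner} if $h(z)\ge0$ and \emph{outer} otherwise. Put $I_z:=\mathbf 1\{z\in\Pi\}$ and $q_z:=\var I_z$. Let $m(z)$ be the $\nu$-measure of the half-space $\{s\le0\}$ in the coordinates at $z$. With $m_0:=(2\pi)^{(d-1)/2}$, formula \eqref{eq:intensity} gives $m(z)=(1+o(1))\,m_0e^{h(z)}$ uniformly on $\cS$.

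The next two propositions are proved in Section \ref{sec:cov}.

\begin{prop}[One-point estimates]\label{prop:one}
\begin{description}
\item[(i)] If $z\in\cS$ is outer and $t=-h(z)$, then
\[
e^{-t}(1+t)^{1-d}\lesssim q_z\asymp\PP(z\in\Pi)\lesssim e^{-t}.
\]
\item[(ii)] There is a constant $r_0\ge1$ such that for all inner $z\in\cS$,
\[
e^{-m(z)}\lesssim q_z\asymp\PP(z\notin\Pi)\le\PP\big(z\notin\conv(\cP\cap B(z,r_0))\big)\lesssim e^{-2m(z)/3}.
\]
\item[(iii)] The function $p$ is non-decreasing and Lipschitz, with $0<p<1$, $p(h)\lesssim e^h$ and $1-p(h)\lesssim\exp(-ce^h)$.
\item[(iv)] If $1\le L\le R$ and $|h(z)|\le L$, then $|\PP(z\in\Pi)-p(h(z))|\lesssim L^2R^{-2}+e^{-L}$.
\end{description}
\end{prop}

In particular, $q_z\lesssim e^{-|h(z)|}$ on $\cS$, and $q(h)\lesssim e^{-|h|}$ on $\RR$.

\begin{prop}[Relative covariance estimate]\label{prop:cov}
For all $z,z'\in\cS$,
\[
0\le\cov(I_z,I_{z'})\lesssim(q_z+q_{z'})\,e^{-c|z-z'|}.
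\]
\end{prop}

It will be enough to study the variable
\[
G^\circ:=\#\{z\in\Lambda:h(z)>\tfrac12\log R\}+\sum_{z\in\Lambda_0}I_z,\qquad\sigma^2:=\var G^\circ .
\]

\begin{lem}\label{lem:reduce}
One has $\ \PP(G_n\ne G^\circ)+|\EE G_n-\EE G^\circ|+|\sigma_n^2-\sigma^2|\lesssim e^{-c\sqrt R}$.
\end{lem}

\begin{proof}
The expected number of vertices of $K_i$ is $O((\log i)^{(d-1)/2})$ by \cite{AS,BaV}. By exchangeability, $\PP(X_i\notin K_{i-1})\lesssim(\log i)^{(d-1)/2}/i$. Since $\EE|N-n|\le\sqrt n$ and $\PP(N<n/2)\le e^{-cn}$, it follows that $\PP(K_n\ne\Pi)\lesssim n^{-1/3}$.

The probability that $\cP$ has a point of height less than $-\sqrt R$ is $O(R^{d-1}e^{-\sqrt R})$. If it has none, then neither has $\Pi$. A point $z$ of height greater than $\frac12\log R$ lies on a segment between two points of height exactly $\frac12\log R$. So $\PP(z\notin\Pi)\lesssim e^{-c\sqrt R}$ by Proposition \ref{prop:one} (ii), and $\Lambda$ contains $O(R^d)$ such points. This bounds the first term.

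Finally, $G_n\lesssim(1+\max_{i\le n}|X_i|)^d$ and $G^\circ\lesssim R^d$, so both have fourth moment $O(R^{4d})$. The Cauchy--Schwarz inequality bounds the other two terms.
\end{proof}

As $\sigma_n\lesssim R^d$, the error in Lemma \ref{lem:reduce} is smaller than any negative power of $\sigma_n$. For the same reason, $n$ is large whenever $\sigma_n$ is.

\subsection{Association and cumulants}

By the Harris--FKG inequality \cite[Theorem 20.4]{LP}, bounded increasing functions of $\cP$ have non-negative covariances. Each $I_z$ is increasing. A sum of such indicators minus their product is also increasing. Hence, for finite families $(z_i)_{i\in S}$ and $(z_k)_{k\in T}$ we have Lebowitz's inequality \cite{Le}
\begin{equation}\label{eq:Lebowitz}
0\le\cov\Big(\prod_{i\in S}I_{z_i},\prod_{k\in T}I_{z_k}\Big)\le\sum_{i\in S}\sum_{k\in T}\cov(I_{z_i},I_{z_k}).
\end{equation}
We also use Newman's inequality \cite[Theorem 1]{Ne}. If $\xi_1,\dots,\xi_l$ are bounded increasing functions of $\cP$, then for all $t\in\RR$,
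\begin{equation}\label{eq:Newman}
\Big|\EE e^{\ii t(\xi_1+\dots+\xi_l)}-\prod_{i=1}^l\EE e^{\ii t\xi_i}\Big|\le t^2\sum_{i<k}\cov(\xi_i,\xi_k).
\end{equation}

Write $\Gamma_j(Y)$ for the $j$th cumulant of a random variable $Y$. The next lemma is due to Saulis and Statulevi\v{c}ius \cite{SS}. We quote it in the simplified form of \cite[Corollary 3.2]{ERS} and \cite[Lemma 4.2]{GT}.

\begin{lem}\label{lem:SS}
For $\gamma\ge0$ there are constants $c_\gamma,C_\gamma>0$ with the following property. Let $Y$ have mean $0$ and variance $1$, let $\Delta\ge C_\gamma$, and suppose that $|\Gamma_j(Y)|\le(j!)^{1+\gamma}\Delta^{2-j}$ for all $j\ge3$. Then
\[
\sup_{x\in\RR}|\PP(Y\le x)-\Phi(x)|\le C_\gamma\Delta^{-1/(1+2\gamma)},
\]
and for $0\le x\le c_\gamma\Delta^{1/(1+2\gamma)}$,
\[
\Big|\log\frac{\PP(\pm Y\ge x)}{1-\Phi(x)}\Big|\le C_\gamma(1+x^3)\Delta^{-1/(1+2\gamma)}.
\]
\end{lem}

\section{Proof of the main results}\label{sec:main}

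\subsection{A cumulant bound and proof of the theorems for separated sets}

The following bound is proved in Section \ref{sec:cum}.

\begin{thm}[Cumulant bound]\label{thm:cum}
For every $E\subseteq\Lambda_0$ and every $j\ge2$,
\[
\Big|\Gamma_j\Big(\sum_{z\in E}I_z\Big)\Big|\le C^j(j!)^{d+2}\sum_{z\in E}q_z .
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
All covariances are non-negative, so $\sum_{z\in\Lambda_0}q_z\le\sigma^2$. By Theorem \ref{thm:cum}, the variable $(G^\circ-\EE G^\circ)/\sigma$ satisfies the hypothesis of Lemma \ref{lem:SS} with $\gamma=d+1$ and $\Delta=c\sigma$. This proves (i) and (ii) for $G^\circ$.

Lemma \ref{lem:reduce} transfers (i) to $G_n$, and (i) implies (ii) for $x\le1$. Now let $1\le x\le c\sigma_n^{1/(2d+3)}$. Passing from $G^\circ$ to $G_n$ changes the standardized threshold by $O(xe^{-c\sqrt R})$ and the tail probability by $O(e^{-c\sqrt R})$. The tail probability for $G^\circ$ is at least $e^{-Cx^2}$. Moreover, Theorem \ref{thm:cum} with $j=2$ gives $\sigma^2\lesssim R^{d-1}$, so that
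\[
x^2\lesssim R^{(d-1)/(2d+3)}=o(\sqrt R).
\]
Both changes thus cause a relative error $O(1/\sigma_n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Sufficiency follows from Theorem \ref{thm:normal} (i). By Chebyshev's inequality, the integer-valued variable $G_n$ has an atom of mass at least $3/(16\sigma_n+4)$. Hence
\begin{equation}\label{eq:atom}
D_n\ge\frac{3}{32\sigma_n+8}.
\end{equation}
Convergence to the normal law forces $D_n\to0$, and so $\sigma_n\to\infty$.
\end{proof}

\subsection{Proof of the theorems for lattices}

Now let $\Lambda$ be a lattice. For $z,z'\in\Lambda$ put
\[
\rho(z,z'):=\max\{|h(z)|,|h(z')|,|z-z'|\}.
\]
We count close pairs with Landau's smoothing method, for which see \cite{Kr}.

\begin{lem}\label{lem:pairs}
For $L\ge1$, the number of pairs of distinct points $z,z'\in\Lambda$ with $\rho(z,z')\le L$ is $O(L^CR^\alpha)$.
\end{lem}

\begin{proof}
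The bound is trivial for $L\ge R^{1/4}$, so let $L\le R^{1/4}$. Fix $u=z'-z$, for which there are $O(L^d)$ choices. From $2z\cdot u=|z'|^2-|z|^2-|u|^2$ we see that the component of $z$ along $u$ is $O(L^2)$. So the projection $y$ of $z$ onto $u^\perp$ satisfies
\begin{equation}\label{eq:shell}
\big||y|-R\big|\le w:=CL^4/R,
\end{equation}
and each $y$ comes from $O(L^2)$ points $z$.

The projection of $\Lambda$ is a lattice $\Lambda_u$ of rank $k=d-1$ and covolume $\gtrsim1/L$. Its dual is $\Lambda^*\cap u^\perp$, which is separated uniformly in $u$. Put $a:=R^{-(k-1)/(k+1)}$. Let $F$ be the indicator of $\{y\in u^\perp:||y|-R|\le w+a\}$, and let $\chi$ be a smooth probability density on the unit ball of $u^\perp$. The convolution of $F$ with $a^{-k}\chi(\cdot/a)$ is non-negative and equals $1$ on the set \eqref{eq:shell}.

We have $\widehat F(0)\lesssim(w+a)R^{k-1}$. The decay of the Fourier transform of the surface measure of a sphere gives $|\widehat F(\xi)|\lesssim(w+a)(R/|\xi|)^{(k-1)/2}$. By Poisson summation, the number of $y\in\Lambda_u$ satisfying \eqref{eq:shell} is at most a constant times
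\[
L\sum_{\xi\in\Lambda^*\cap u^\perp}|\widehat F(\xi)\widehat\chi(a\xi)|
\lesssim L(w+a)\big(R^{k-1}+R^{(k-1)/2}a^{-(k+1)/2}\big)\lesssim L^5aR^{k-1}.
\]
Since $aR^{k-1}=R^\alpha$, the lemma follows.
\end{proof}

For indicators, $\cov(I_z,I_{z'})\le\min\{q_z,q_{z'}\}$. Together with Propositions \ref{prop:one} and \ref{prop:cov} this gives $\cov(I_z,I_{z'})\lesssim e^{-c\rho(z,z')}$ on $\cS$. By Lemma \ref{lem:pairs}, for all $L\ge0$,
\begin{equation}\label{eq:offdiag}
\sum_{z\ne z'\in\Lambda_0,\ \rho(z,z')>L}\cov(I_z,I_{z'})\lesssim R^\alpha e^{-cL}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:var}]
By Lemma \ref{lem:reduce} and \eqref{eq:offdiag} with $L=0$, we have $\sigma_n^2=\sum_{z\in\Lambda_0}q_z+O(R^\alpha)$.

Now take $L=2\log R$. For $z\in\Lambda_0$ with $|h(z)|\le L$, Proposition \ref{prop:one} (iv) gives $|q_z-q(h(z))|\lesssim R^{-2}\log^2R$. For the other $z\in\Lambda_0$, both $q_z$ and $q(h(z))$ are $O(R^{-2})$. The total error is $O(R^{d-3}\log^2R)$, which is $O(R^\alpha)$ because $\alpha=d-3+2/d$. Finally, $\sum_{z\in\Lambda\setminus\Lambda_0}q(h(z))\lesssim e^{-c\sqrt R}$ by Proposition \ref{prop:one} (iii).
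\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
We begin with two remarks on $V$. First, $|q(h)-q(h')|\lesssim|h-h'|^{1/2}e^{-|h|/2}$ for $|h-h'|\le1$. Hence
\begin{equation}\label{eq:cont}
|V(T)-V(R_n^2)|\lesssim n^{-1/2}R_n^d\qquad\text{for }R_n^2\le T\le R_{n+1}^2 .
\end{equation}
Second, put $\widetilde q(\xi):=\int q(u/2)e^{2\pi\ii\xi u}\,\dint u$. Integrating term by term gives
\begin{equation}\label{eq:twist}
\int_{-\infty}^TV(t)e^{2\pi\ii\xi t}\,\dint t=\widetilde q(\xi)\sum_{z\in\Lambda,\ |z|^2\le T}e^{2\pi\ii\xi|z|^2}+O(T^{(d-1)/2}),
\end{equation}
since the error is at most a constant times $\sum_ze^{-|T-|z|^2|/2}$.

In each of (i)--(iii) we shall see that $R^\alpha=o(V(R^2))$. Then $\sigma_n^2\sim V(R_n^2)$ by Theorem \ref{thm:var}, so it suffices to study $V$.

\smallskip
(i) Put $\kappa:=\kappa_d/\det\Lambda$ and write $\#\{z\in\Lambda:|z|^2\le t\}=\kappa t_+^{d/2}+\mathcal E(t)$. G\"otze \cite{Go} proved for $d\ge5$ that $\mathcal E(t)=O(t^{d/2-1})$ as $t\to\infty$, and that $\mathcal E(t)=o(t^{d/2-1})$ if $\Lambda$ is irrational. Integration by parts and $|q'|\le p'$ give
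\[
V(T)=d\kappa\int q(h)(T-2h)_+^{d/2-1}\,\dint h+O\Big(\int|\mathcal E(T-2h)|\,p'(h)\,\dint h\Big).
\]
The probability measure $p'(h)\,\dint h$ has all moments. So $V(T)\lesssim T^{d/2-1}$, and dominated convergence yields the stated limit for irrational $\Lambda$.

G\"otze's bound also shows that, for a large fixed $A$ and all large $T$, at least $T^{d/2-1}$ lattice points satisfy $T<|z|^2\le T+A$. As $q$ is continuous and positive, $V(T)\gtrsim T^{d/2-1}$.

Now let $|z|^2=aQ(z)$ with an integer-valued form $Q$. Take $\xi=1/(ab)$, where $b$ is an odd prime that does not divide the discriminant of $Q$. The sum in \eqref{eq:twist} is $(g_b+o(1))\kappa T^{d/2}$, where the Gauss sum
\[
g_b:=b^{-d}\sum_{z\in\Lambda/b\Lambda}e^{2\pi\ii Q(z)/b}
\]
has modulus $b^{-d/2}$. For large $b$ we also have $\widetilde q(\xi)\ne0$, because $\widetilde q(0)>0$. So the right side of \eqref{eq:twist} has exact order $T^{d/2}$. If $\sigma_n^2/R_n^{d-2}$ converged, then so would $V(T)/T^{d/2-1}$ by \eqref{eq:cont}. The left side of \eqref{eq:twist} would then be $o(T^{d/2})$, a contradiction.

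\smallskip
The facts on $r_d$ used in the remaining parts are classical; see \cite{Gr}.

\smallskip
(ii) Jacobi's formula gives $r_4(k)\le8\sum_{l\mid k}l\lesssim k\log\log(k+16)$ for $k\ge1$, and $r_4(k)=8\sum_{l\mid k}l\ge8k$ for odd $k$. Hence $T\lesssim V(T)\lesssim T\log\log T$. If $k$ is the product of the first several odd primes, then $V(k)\ge q(0)r_4(k)\gtrsim k\log\log k$. By \eqref{eq:twist} with $\xi=0$, there are arbitrarily large $T$ with $V(T)\lesssim T$. Now apply \eqref{eq:cont}.

\smallskip
(iii) One has $r_3(k)\le k^{1/2+o(1)}$. By the theorems of Gauss and Siegel, $r_3(k)\ge k^{1/2-o(1)}$ for $k\equiv1\pmod4$. Hence $V(T)=T^{1/2+o(1)}$, whereas $\alpha=2/3$. Asymptotic normality follows from Corollary \ref{cor:iff}.

\smallskip
(iv) Put $U(T):=\sum_kr_2(k)e^{-|T-k|/2}$. By Lemma \ref{lem:reduce} and Proposition \ref{prop:one},
\[
\PP\big(G_n\ne\#\{z\in\ZZ^2:|z|\le R_n\}\big)\lesssim U(R_n^2)+o(1).
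\]
Fix $A>0$. Sums of two squares have density zero, so the terms of $U(T)$ with $|T-k|\le A$ vanish outside a set of $T$ of density zero. Since $r_2$ has bounded mean, the other terms have mean value $O(e^{-A/2})$. Letting $A\to\infty$ shows that $\{T:U(T)>a\}$ has density zero for every $a>0$.

Now $U$ changes by a bounded factor on intervals of length one, and $R_{n+1}^2-R_n^2\sim2/n$. So $\{n:U(R_n^2)>a\}$ has logarithmic density zero for every $a>0$. A diagonal argument gives the first claim.

Finally, $\sigma_n^2=V(R_n^2)+O(1)$ by Theorem \ref{thm:var}, and $V(5^l)\ge q(0)r_2(5^l)=4(l+1)q(0)$. The remaining claims follow from \eqref{eq:cont} and Corollary \ref{cor:iff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The lower bound for $D_n$ is \eqref{eq:atom}. By Lemma \ref{lem:reduce} it suffices to prove the other two bounds for $G^\circ$.

Let $L$ be a small positive power of $\sigma$. Let $E$ be the set of those $z\in\Lambda_0$ for which $\rho(z,z')\le L$ for some other $z'\in\Lambda_0$. By Lemma \ref{lem:pairs} and the hypothesis, the power can be chosen so that
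\[
b:=1+\#E\lesssim\sigma^{2-\varepsilon/2}.
\]
Put $Z:=\sum_{z\in E}I_z$ and $\tau^2:=\sum_{z\in\Lambda_0\setminus E}q_z$. Let $\psi$, $\psi_Z$ and $\psi_z$ be the characteristic functions of the centred versions of $G^\circ$, $Z$ and $I_z$. By \eqref{eq:Newman} and \eqref{eq:offdiag},
\begin{equation}\label{eq:factor}
\psi(t)=\psi_Z(t)\prod_{z\in\Lambda_0\setminus E}\psi_z(t)+O(t^2\sigma^{-2}),\qquad
\sigma^2=\tau^2+\var Z+O(\sigma^{-2}).
\end{equation}
Theorem \ref{thm:cum} gives $|\Gamma_j(Z)|\lesssim b$ for each fixed $j\ge2$. In particular $\tau\sim\sigma$.

\emph{Small $t$.} Suppose that $|t|\le t_0:=\sigma^{-1+\varepsilon/8}$, so that $t^2b\lesssim\sigma^{-\varepsilon/4}$. Express the $k$th centred moment of $Z$ through cumulants. The pairings give the $k$th moment of a centred Gaussian variable with the same variance. All other partitions that contribute have at most $(k-1)/2$ blocks, so they add $O(b^{(k-1)/2})$. Taylor's formula of a fixed even order $l$ yields
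\[
\big|\psi_Z(t)-e^{-t^2\var Z/2}\big|\lesssim\sum_{k=3}^{l-1}|t|^kb^{(k-1)/2}+|t|^lb^{l/2}\lesssim b|t|^3,
\]
provided that $l\ge3+8/\varepsilon$. Also $\log\psi_z(t)=-q_zt^2/2+O(q_z|t|^3)$. Thus the product in \eqref{eq:factor} equals $\exp(-\tau^2t^2/2+O(\sigma^2|t|^3))$, where $\sigma^2|t|^3\le1$. We obtain
\begin{equation}\label{eq:char}
\big|\psi(t)-e^{-\sigma^2t^2/2}\big|\lesssim\sigma^2|t|^3e^{-c\sigma^2t^2}+t^2\sigma^{-2}.
\end{equation}

\emph{Large $t$.} Suppose that $t_0\le|t|\le\pi$. From $|\psi_z(t)|^2=1-4q_z\sin^2(t/2)$ we see that the product in \eqref{eq:factor} has modulus at most $\exp(-c\sigma^{\varepsilon/4})$. The same bound holds for $e^{-\sigma^2t^2/2}$. Since $t^2\ge\sigma^{-2}$, the estimate \eqref{eq:char} holds in this range too.

The integral over $[-\pi,\pi]$ of the right side of \eqref{eq:char} is $O(\sigma^{-2})$. After division by $|t|$ it is $O(\sigma^{-1})$. The first bound gives the local limit theorem by Fourier inversion. The second gives the bound on the Kolmogorov distance by Esseen's smoothing inequality.
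\end{proof}

\section{Covariance estimates}\label{sec:cov}

We first show that the inclusion of a point is decided locally.

\begin{lem}\label{lem:loc}
Let $L\ge1$, and let $\eta$ be a Poisson process with an intensity of the form \eqref{eq:intensity}, where $|h|\le L$, $\beta\in[\frac12,2]$ and $0\le\theta\le1/(2L^2)$. Put $A:=40d$ and
\[
W:=\{(v,s):|v|\le A\sqrt L,\ |s|\le A^2L\}.
\]
Then $\PP\big(0\in\conv\eta,\ 0\notin\conv(\eta\cap W)\big)\lesssim e^{-L}$.
\end{lem}

\begin{proof}
For each sign vector $e\in\{\pm1\}^{d-1}$ consider the box
\[
\{(v,s):\sqrt L\le e_iv_i\le2\sqrt L\text{ for all }i,\ \ 4dL\le s\le4dL+1\}\subseteq W.
\]
Its mass is $\gtrsim e^{-L+2dL-2(d-1)L}=e^L$. So all these boxes meet $\eta$, except with probability $O(e^{-L})$.

Let $M:=\{(v,s):s\le5d\sqrt L\,|v|\}$. A point of $M\setminus W$ has $|v|>A\sqrt L$ or $s<-A^2L$. Hence the mass of $M\setminus W$ is at most a constant times
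\[
e^L\int_{|v|>A\sqrt L}e^{10d\sqrt L|v|-|v|^2/2}\,\dint v+e^{L-A^2L/2}\lesssim e^{-L}.
\]

Suppose that all the boxes meet $\eta$, that $M\setminus W$ does not, and that $0\notin\conv(\eta\cap W)$. Then some linear form $as-b\cdot v$ is strictly positive on $\eta\cap W$. Evaluating it in the box whose signs agree with those of $b$ shows that $a>0$ and $|b|\le5d\sqrt L\,a$. The form is therefore also strictly positive outside $M$, and hence on all of $\eta$. So $0\notin\conv\eta$.
\end{proof}

The lemma applies to $\eta_h$ for $|h|\le L$. It also applies to $\cP$ in the coordinates at $z$, provided that $|h(z)|\le L\le R$. In that case $W$ corresponds to a subset of $B(z,(A+A^2)\sqrt L)$.

\begin{proof}[Proof of Proposition \ref{prop:one}]
Let $z\in\cS$, $h=h(z)$ and $t=\max\{-h,0\}$. For $|s|\le\sqrt R+2$, the intensity \eqref{eq:intensity} is uniformly $(1+o(1))e^{h+s-|v|^2/2}$. We make three observations.

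\emph{One half-space.} If $z\in\Pi$, then the half-space $\{s\le0\}$ meets $\cP$. Hence
\[
\PP(z\in\Pi)\le m(z)\qquad\text{and}\qquad\PP(z\notin\Pi)\ge e^{-m(z)}.
\]

\emph{A configuration that forces inclusion.} Consider the boxes
\[
\{1\le e_iv_i\le2\text{ for all }i,\ t\le s\le t+1\},\qquad e\in\{\pm1\}^{d-1},
\]
each of mass $\gtrsim1$. Consider also the box $\{|v|_\infty\le1/(1+t),\ -2\le s\le-1\}$, of mass $\gtrsim e^{-t}(1+t)^{1-d}$. These boxes are disjoint. A form $as-b\cdot v$ that is positive at some point of each box of the first kind satisfies $a>0$ and $|b|_1<a(1+t)$. It is then negative on the last box. So $z\in\Pi$ if all the boxes are occupied, and
\[
\PP(z\in\Pi)\gtrsim e^{-t}(1+t)^{1-d}.
\]

\emph{A finite net.} Under the measure $e^{s-|v|^2/2}\dint v\,\dint s$, an open half-space $\{as-b\cdot v<0\}$ has mass $m_0e^{|b/a|^2/2}$ if $a>0$, and infinite mass otherwise. It thus contains a compact set of mass at least $3m_0/4$. This set also lies in all such half-spaces with nearby normal vectors. By compactness of the sphere, there are finitely many compact sets of mass at least $3m_0/4$ such that each of these half-spaces contains one of them.

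In the original coordinates, the compact sets lie in a ball $B(z,r_0)$ with a fixed $r_0\ge1$. If $z\notin\conv(\cP\cap B(z,r_0))$, one of them contains no point of $\cP$. This has probability at most
\[
C\exp\big(-(1+o(1))\tfrac34m_0e^h\big)\lesssim e^{-2m(z)/3}.
\]

The first observation gives $\PP(z\notin\Pi)\gtrsim1$ for outer $z$, and the second gives $\PP(z\in\Pi)\gtrsim1$ for inner $z$. Parts (i) and (ii) follow.

The same three arguments apply to $\eta_h$ for every $h\in\RR$ and give the bounds in (iii). For $a>0$, the process $\eta_{h-a}$ arises from $\eta_h$ by keeping each point independently with probability $e^{-a}$. By Carath\'eodory's theorem, the event $0\in\conv\eta_h$ is witnessed by at most $d+1$ points. Therefore
\[
e^{-(d+1)a}p(h)\le p(h-a)\le p(h),
\]
so $p$ is non-decreasing and Lipschitz. This completes (iii).

For (iv), let $W$ be as in Lemma \ref{lem:loc} and put $p_W(h):=\PP(0\in\conv(\eta_h\cap W))$. The thinning argument shows that $p_W$ is $(d+1)$-Lipschitz. On $W$, the intensity \eqref{eq:intensity} lies between those of $\eta_{h-a}$ and $\eta_{h+a}$, with $a=CL^2/R^2$. By monotone coupling,
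\[
p_W(h-a)\le\PP\big(z\in\conv(\cP\cap W)\big)\le p_W(h+a).
\]
Applying Lemma \ref{lem:loc} to $\cP$ and to $\eta_h$ proves (iv).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cov}]
The covariance is non-negative by association, and it is at most $q_z$. We may therefore assume that $r:=|z-z'|>2r_0$. Note that $r\le3R$.

Put $\lambda(z):=1+|h(z)|$ for outer $z$ and $\lambda(z):=e^{h(z)}$ for inner $z$. Then $|h(z)|\le\lambda(z)\le1+\sqrt R$. By Proposition \ref{prop:one} there is a constant $C_1\ge1$ with
\begin{equation}\label{eq:lambda}
e^{-C_1\lambda(z)}\lesssim q_z\lesssim e^{-c\lambda(z)}.
\end{equation}
Let $\lambda:=\max\{\lambda(z),\lambda(z')\}$ and $C_2:=9(A+A^2)^2$, with $A$ as in Lemma \ref{lem:loc}.

\smallskip
\emph{Distant points: $r^2\ge2C_1C_2\lambda$.} Take $L:=\min\{r^2/C_2,R\}$. Then $L\ge2C_1\lambda$ and $L\gtrsim r$. The regions $W$ of Lemma \ref{lem:loc} at $z$ and at $z'$ are disjoint. So $I_z$ and $I_{z'}$ agree with two independent indicators, except with probability $O(e^{-L})$. By \eqref{eq:lambda},
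\[
\cov(I_z,I_{z'})\lesssim e^{-L}\lesssim q_ze^{-L/2}\le q_ze^{-cr}.
\]

In the remaining three cases we assume that $r^2<2C_1C_2\lambda$, so that $\lambda\gtrsim r$.

\smallskip
\emph{One inner point $z$ and one outer point $z'$.} Here
\begin{align*}
\cov(I_z,I_{z'})&=\PP(z\notin\Pi)\,\PP(z'\in\Pi)-\PP(z\notin\Pi,\,z'\in\Pi)\\
&\lesssim q_zq_{z'}\lesssim(q_z+q_{z'})e^{-c\lambda}.
\end{align*}

\smallskip
\emph{Two inner points.} Let $m(z)\ge m(z')$, so that $m(z)\asymp\lambda$. The balls $B(z,r_0)$ and $B(z',r_0)$ are disjoint. By Proposition \ref{prop:one} (ii) and independence,
\[
\cov(I_z,I_{z'})\le\PP(z\notin\Pi,\,z'\notin\Pi)\lesssim e^{-2(m(z)+m(z'))/3}\le e^{-m(z')}e^{-m(z)/3}\lesssim q_{z'}e^{-c\lambda}.
\]

\smallskip
\emph{Two outer points.} Let their heights be $-t$ and $-t'$ with $t\ge t'$. If $t\le1$, then $r$ is bounded and there is nothing to prove, so let $t\ge1$. We use two half-spaces that are tilted away from each other. Put $b:=\sqrt{t/2}$, $u:=(z-z')/r$ and
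\[
H:=\{x:(x-z)\cdot(z+bu)\ge0\},\qquad H':=\{x:(x-z')\cdot(z'-bu)\ge0\}.
\]
The distance from $z$ to the line spanned by $z+bu$ is at most $b$. So the squared distance from $H$ to the origin is at least $|z|^2-b^2$, and similarly for $H'$. By \eqref{eq:halfspace},
\[
\nu(H)\nu(H')\lesssim e^{-t-t'+b^2}=e^{-t'-t/2}.
\]
Adding the two defining inequalities shows that
\[
H\cap H'\subseteq\{x:x\cdot(z+z')\ge P+br\},\qquad P:=|z|^2+|z'|^2 .
\]
Since $|z+z'|^2\le2P$, the squared distance from this half-space to the origin is at least $P/2+br=R^2+t+t'+br$. Hence $\nu(H\cap H')\lesssim e^{-t'-r\sqrt t/3}$.

If $z,z'\in\Pi$, then both $H$ and $H'$ meet $\cP$. So either $H\cap H'$ meets $\cP$, or both of the disjoint sets $H\setminus H'$ and $H'\setminus H$ do. With Proposition \ref{prop:one} (i) we conclude that
\[
\cov(I_z,I_{z'})\le\nu(H\cap H')+\nu(H)\nu(H')\lesssim q_{z'}(1+t)^{d-1}\big(e^{-r\sqrt t/3}+e^{-t/2}\big).
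\]
As $r\ge1$ and $t\gtrsim r$, the right side is $O(q_{z'}e^{-cr})$.
\end{proof}

\section{Proof of the cumulant bound}\label{sec:cum}

We first bound a single joint cumulant by the covariances across a partition of its arguments. Then we sum over all configurations.

\begin{lem}\label{lem:split}
Let $z_1,\dots,z_j\in\RR^d$, and let $\{S,T\}$ be a partition of $\{1,\dots,j\}$ into two non-empty sets. The joint cumulant of the corresponding indicators satisfies
\[
|\Gamma(I_{z_1},\dots,I_{z_j})|\le2^jj!\sum_{i\in S}\sum_{k\in T}\cov(I_{z_i},I_{z_k}).
\]
\end{lem}

\begin{proof}
For $J\subseteq\{1,\dots,j\}$ put $M(J):=\EE\prod_{i\in J}I_{z_i}\in[0,1]$. Then
\[
\Gamma(I_{z_1},\dots,I_{z_j})=\sum_{\mathcal J}(-1)^{|\mathcal J|-1}(|\mathcal J|-1)!\prod_{J\in\mathcal J}M(J),
\]
where $\mathcal J$ runs through the partitions of $\{1,\dots,j\}$. Replace each $M(J)$ by $M(J\cap S)M(J\cap T)$. The result is the joint cumulant of a family that consists of two independent groups, and so it vanishes.

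By \eqref{eq:Lebowitz}, the replacement changes each product by at most
\[
\sum_{J\in\mathcal J}\big|M(J)-M(J\cap S)M(J\cap T)\big|\le\sum_{i\in S}\sum_{k\in T}\cov(I_{z_i},I_{z_k}).
\]
Finally, $\sum_{\mathcal J}|\mathcal J|!\le2^jj!$, because every ordered partition is obtained by cutting a permutation into consecutive pieces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cum}]
For $\mathbf z=(z_1,\dots,z_j)\in E^j$ define the largest gap
\[
g(\mathbf z):=\max_{\{S,T\}}\ \min_{i\in S,\,k\in T}|z_i-z_k|,
\]
where the maximum is over all partitions of $\{1,\dots,j\}$ into two non-empty sets. Apply Lemma \ref{lem:split} to a maximizing partition. By Proposition \ref{prop:cov},
\[
|\Gamma(I_{z_1},\dots,I_{z_j})|\le C^jj!\,e^{-cg(\mathbf z)}\sum_{i=1}^jq_{z_i}.
\]

If $g(\mathbf z)\le a$, then the graph on $\{1,\dots,j\}$ that joins $i$ and $k$ when $|z_i-z_k|\le a$ is connected, and so has a spanning tree. There are $j^{j-2}$ trees on $j$ labelled vertices. For $a\ge1$, a ball of radius $a$ contains at most $(Ca)^d$ points of $\Lambda$. Once one coordinate of $\mathbf z$ is fixed, there are thus at most $j^{j-2}(Ca)^{d(j-1)}$ tuples with $g(\mathbf z)\le a$. By multilinearity of cumulants,
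\[
\Big|\Gamma_j\Big(\sum_{z\in E}I_z\Big)\Big|\le C^jj!\,j^{j-1}\Big(\sum_{z\in E}q_z\Big)\sum_{a=1}^\infty e^{-c(a-1)}(Ca)^{d(j-1)}.
\]
The last series is at most $C^j(dj)!$. Since $(dj)!\le d^{dj}(j!)^d$ and $j^{j-1}\le e^jj!$, the theorem follows.
\end{proof}

\end{document}
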